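\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cH{{\mathcal H}}
\newcommand\cJ{{\mathcal J}}
\newcommand\cL{{\mathcal L}}
\newcommand\cP{{\mathcal P}}
\newcommand\bE{{\mathbb E}}
\newcommand\bN{{\mathbb N}}
\newcommand\bP{{\mathbb P}}
\newcommand\bR{{\mathbb R}}
\newcommand\bS{{\mathbb S}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\rd{{\mathrm d}}
\newcommand\fm{{\mathfrak m}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Chaotic random circle maps are expanding on the average}
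\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider i.i.d.\ compositions of $C^2$ circle maps without critical points, assuming only integrable distortion and a logarithmic moment of the derivative. We prove that a positive Lyapunov exponent on a set of positive Lebesgue measure forces expansion on the average, uniformly over the circle. A positive exponent alone therefore yields exponential memory loss, exponential mixing and an almost sure invariance principle. The mixing rate is controlled by the exponent and the size of the maps. We deduce a random version of Ma\~n\'e's hyperbolicity theorem, the almost everywhere existence of the Lyapunov exponent, and the continuity of its positive part. The noise may be discrete or degenerate. Neither independence nor the first moment of the distortion can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

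Let $T_{\omega_1},T_{\omega_2},\dots$ be independent, identically distributed $C^2$ circle maps without critical points. The statistical theory of the compositions $T_{\omega_n}\circ\dots\circ T_{\omega_1}$ usually starts from a hypothesis of \emph{expansion on the average}, such as
\begin{equation}\label{eq:eoa}
\bE\log\inf_x|(T_{\omega_N}\circ\dots\circ T_{\omega_1})'(x)|>0\quad\text{for some }N\ge1 .
\end{equation}
From a condition of this kind, Stenlund and Sulku~\cite{SS} obtained exponential memory loss, exponential mixing and an almost sure invariance principle. Related hypotheses underlie~\cite{KK,Buzzi,DS,DGS}. The infimum in~\eqref{eq:eoa} is inside the expectation, so the condition constrains the worst orbit, even one chosen after the noise is known. Chaos, by contrast, is normally taken to mean that \emph{typical} orbits have a positive Lyapunov exponent. One would expect many chaotic systems to violate~\eqref{eq:eoa}, and some of them to mix slowly.

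We show that there are no such systems. If the distortion and the logarithm of the derivative are integrable, and the upper Lyapunov exponent is positive on a set of positive Lebesgue measure, then~\eqref{eq:eoa} holds. Thus expansion on the average is equivalent to chaos, and both are equivalent to exponential memory loss. We assume nothing about the regularity or the support of the noise, about transitivity, or about the time that typical orbits need in order to start expanding. The result leads to a division of all these systems into chaotic ones, critical ones and those with random sinks.

For a single map the phenomenon is classical. By Ma\~n\'e's theorem~\cite{Mane}, a $C^2$ covering of degree at least two is expanding unless it has a periodic orbit that is not hyperbolic repelling. A sink attracts a set of positive measure, and a neutral repelling orbit makes the invariant density nonintegrable~\cite{Thaler}. This reasoning rests on periodic orbits, which a random system need not have. Their role is taken by stationary measures, and these can be complicated: Goverse and Kleptsyn~\cite{GK} give two smooth coverings whose physical measure consists of infinitely many atoms.

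The closest results for random maps are of three kinds. Cao, Luzzatto and Rios~\cite{CLR} derive uniform expansion from positivity of the exponent for \emph{all} invariant measures. The papers~\cite{AA,AS} construct absolutely continuous measures from expansion along typical orbits, and~\cite{LV,LTT} obtain mixing rates and horseshoes under additional tail estimates. These four papers allow critical points, which we do not. Finally, the passage from synchronization to chaos has been described for special classes of coverings. Goverse, Homburg and Lamb~\cite{GHL} treat the two-point motion under nondegenerate, absolutely continuous additive noise, and Gonz\'alez-Tokman and Oldfield~\cite{GO} treat Blaschke products. There is also an analogue for volume preserving, accessible partially hyperbolic diffeomorphisms with one-dimensional center~\cite{Yang}, which depends on the invariance of volume.

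The proof plays two estimates against each other. A positive exponent makes times of expansion frequent, and a renewal argument then shows that the first such time is Lebesgue integrable. On the other hand, an orbit that fails to expand is followed by a whole interval of orbits. A telescoping sum shows that these intervals are too long to be compatible with integrability. The ingredients we borrow are Schwartz's distortion estimate~\cite{Schwartz}, the idea of hyperbolic times~\cite{Pliss,ABV}, and, for the statistical consequences, the coupling scheme of~\cite{SS} and the criterion of Gou\"ezel~\cite{Gouezel}.

\medskip
\noindent{\it Structure of the paper.} Section~\ref{sec:prelim} fixes the setting and Section~\ref{sec:results} states the results. Sections~\ref{sec:main}--\ref{sec:sharp} contain the proofs, one result to a section. The main argument is in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

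Let $\bS=\bR/\bZ$, with Lebesgue measure $\fm$. For a function $f$ on $\bS$ and $\alpha\in(0,1]$, we write $|f|_\alpha$ for its H\"older constant, $\|f\|_\alpha=|f|_\alpha+\|f\|_\infty$, and $\var f$ for its total variation.

Let $(\Omega,\cF,\eta)$ be a probability space. To each $a\in\Omega$ we attach a $C^2$ map $T_a:\bS\to\bS$ with nowhere vanishing derivative, such that $(a,x)\mapsto T_ax$ is measurable. Every nonzero degree is allowed. Let $\bP=\eta^{\bN}$, with expectation $\bE$ and left shift $\sigma$. We abbreviate $T_n=T_{\omega_n}$ and set
\[
\Delta_n=\left\|\frac{T_n''}{(T_n')^2}\right\|_\infty,\qquad D_n=1+\Delta_n,\qquad \ell_n=\log\|T_n'\|_\infty,\qquad \Theta_n=D_n+\ell_n .
\]
The function $1/|T_n'|$ has Lipschitz constant $\Delta_n$, and it is at most one somewhere because $\int|T_n'|\,\rd\fm\ge1$. Hence $\ell_n\ge0$ and
\begin{equation}\label{eq:onestep}
D_n^{-1}\le|T_n'|\le e^{\ell_n}.
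\end{equation}

\medskip
\noindent{\bf Standing assumption.} {\it Except in Proposition~\ref{prop:sharp}, we suppose that $\bE\Theta_1<\infty$.}
\medskip

This is automatic if there are finitely many maps. A \emph{majorant} for the system is an integrable random variable $\Theta\ge1$ that stochastically dominates $\Theta_1$. For instance, $\Theta_1$ is a majorant, and so is any constant upper bound for $\Theta_1$.

Let $F_n:\bR\to\bR$ be the lift of $T_n$ with $F_n(0)\in[0,1)$. It is a diffeomorphism, and it maps intervals of length at least one onto intervals of length at least one. For $k\le n$ put $F_{k,n}=F_n\circ\dots\circ F_{k+1}$ and
\[
X_n=F_{0,n}(x),\qquad A_{k,n}(x)=|F_{k,n}'(X_k)|,\qquad A_n=A_{0,n},\qquad M_{k,n}=\sup_{\bR}\frac1{|F_{k,n}'|}.
\]
Taken modulo one, $(X_n)_{n\ge0}$ is a Markov chain on $\bS$.

The upper Lyapunov exponent is $\bar\chi(\omega,x)=\limsup_n n^{-1}\log A_n(x)$. We write $\chi(\omega,x)$ when the limit exists. The exponent of a stationary probability measure $\nu$ is
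\[
\chi(\nu)=\int\varphi\,\rd\nu,\qquad\text{where }\varphi(x)=\bE\log|T_1'(x)|.
\]
The function $\varphi$ is continuous by~\eqref{eq:onestep}. By Kingman's theorem, almost surely
\begin{equation}\label{eq:Lambda}
\lim_{n\to\infty}\frac1n\log\inf_xA_n(x)=\Lambda,\qquad\text{where }\Lambda=\sup_{n\ge1}\Bigl(-\frac1n\,\bE\log M_{0,n}\Bigr).
\end{equation}
Thus~\eqref{eq:eoa} says that $\Lambda>0$.

The transfer operators are $\cL_nf(y)=\sum_{T_nx=y}f(x)/|T_n'(x)|$ and $\cL_{k,n}=\cL_n\cdots\cL_{k+1}$. They do not increase the norm of $L^1=L^1(\fm)$. Densities of the Markov chain evolve under $\cP=\bE\cL_1$. We measure memory loss by
\[
\cE_n(\omega)=\sup\Bigl\{\|\cL_{0,n}f\|_{L^1}\,:\,f:\bS\to\bR,\ \textstyle\int f\,\rd\fm=0,\ \var f\le1\Bigr\}.
\]
This also controls H\"older functions. The average $f_t=t^{-1}\int_0^tf(\cdot+u)\,\rd u$ satisfies $\|f-f_t\|_{L^1}\le|f|_\alpha t^\alpha$ and $\var f_t\le|f|_\alpha t^{\alpha-1}$. Letting $t\downarrow\cE_n$, we obtain for real $f$ of zero mean
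\begin{equation}\label{eq:holder}
\|\cL_{0,n}f\|_{L^1}\le2|f|_\alpha\,\cE_n^\alpha .
\end{equation}

We close with the distortion estimate. Since $|(\log|F_k'|)'|\le\Delta_k|F_k'|$, for points $x',x''$ of an interval $I$ and $0\le i\le j\le n$ we have
\begin{equation}\label{eq:dist}
\left|\log\frac{A_{i,j}(x')}{A_{i,j}(x'')}\right|\le\sum_{k=1}^n\Delta_k|F_{0,k}I| .
\end{equation}
Define
\[
W_n(x)=\sum_{k=1}^nD_kA_k(x).
\]

\begin{lem}[cf.~\cite{Schwartz}]\label{lem:dist}
Let $n\ge1$ and let $I$ be an interval containing $x$. Suppose that
\[
|I|\le\frac1{3W_n(x)}\qquad\text{or}\qquad|F_{0,n}I|\le\frac{A_n(x)}{3W_n(x)}.
\]
Then $A_{i,j}(x')\le eA_{i,j}(x'')$ for all $x',x''\in I$ and $0\le i\le j\le n$.
\end{lem}

\begin{proof}
Let intervals $I_t$, $0\le t\le1$, increase continuously from $\{x\}$ to $I$. Let $S(t)$ be the right side of~\eqref{eq:dist} for $I_t$. If $S(t)\le1$, then $|F_{0,k}I_t|$ is at most $eA_k(x)|I|$, and also at most $eA_k(x)|F_{0,n}I|/A_n(x)$. Under either hypothesis it follows that $S(t)\le e/3<1$. As $S$ is continuous and $S(0)=0$, we get $S(1)<1$.
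\end{proof}

\section{Results}\label{sec:results}

We call the system \emph{chaotic} if there is $\chi_0>0$ such that
\begin{equation}\label{eq:chaos}
(\bP\times\fm)\{\bar\chi\ge\chi_0\}>0 .
\end{equation}
A constant is \emph{uniform} if it depends only on $\chi_0$ and on the law of a majorant. The main result is the following.

\begin{thm}\label{thm:main}
If~\eqref{eq:chaos} holds, there are uniform constants $s\in(0,1]$, $c>0$ and $C>0$ such that
\begin{equation}\label{eq:main}
\bE\Bigl[\bigl(\inf_x|(T_{\omega_n}\circ\dots\circ T_{\omega_1})'(x)|\bigr)^{-s}\Bigr]=\bE M_{0,n}^s\le Ce^{-cn},\qquad n\ge0 .
\end{equation}
In particular, $\Lambda\ge c/s>0$.
\end{thm}

The assumption in~\cite{SS} reads $\bE M_{0,1}^2<1$ and $\bE\Delta_1^2<\infty$. Theorem~\ref{thm:main} shows that a suitable iterate of every chaotic system satisfies it, with the exponent $2$ replaced by $s$. The iterate cannot be avoided. For example, if $T_a(x)=T(x+a)$ with $a$ uniform on $\bS$, then $\chi=\int\log|T'|\,\rd\fm$ can be positive while $\inf|T'|<1$.

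The statistical theory now follows from~\eqref{eq:chaos} alone.

\begin{thm}\label{thm:stat}
If~\eqref{eq:chaos} holds, there is a uniform constant $\theta\in(0,1)$ with the following properties.
\begin{enumerate}
\item Almost surely $\cE_n(\omega)\le C(\omega)\theta^n$ for all $n\ge0$, where $\bE C(\omega)$ is bounded by a uniform constant.
\item There is a unique absolutely continuous stationary probability measure $\rd\mu=\phi\,\rd\fm$. It is ergodic, and $\phi$ is bounded away from zero. Let $E^\mu$ denote expectation for the chain started from $\mu$. For $\alpha\in(0,1]$, probability densities $\psi\in C^\alpha$, functions $f\in C^\alpha$ and bounded $g$,
\begin{align*}
\|\cP^n\psi-\phi\|_{L^1}&\le C_\alpha\|\psi\|_\alpha\theta^{\alpha n},\\
\Bigl|E^\mu[f(X_0)g(X_n)]-\int f\,\rd\mu\int g\,\rd\mu\Bigr|&\le C_\alpha\|f\|_\alpha\|g\|_\infty\theta^{\alpha n}.
\end{align*}
\item Let $\mathbf f:\bS\to\bR^d$ be H\"older continuous with $\int\mathbf f\,\rd\mu=0$. The stationary process $(\mathbf f(X_k))_{k\ge0}$ can be realized together with i.i.d.\ centered, possibly degenerate Gaussian vectors $\mathbf B_k$ so that, for a given $\gamma>\frac14$,
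\[
\Bigl|\sum_{k<n}\mathbf f(X_k)-\sum_{k<n}\mathbf B_k\Bigr|=o(n^\gamma)\quad\text{almost surely.}
\]
\end{enumerate}
\end{thm}

By~\eqref{eq:holder}, item (1) includes exponential memory loss for H\"older densities along almost every sequence. Among systems with a given bound on $\Theta_1$, the rate of mixing is thus bounded below in terms of the Lyapunov exponent.

The next theorem applies to all systems, chaotic or not.

\begin{thm}\label{thm:tri}
The Lyapunov exponent $\chi(\omega,x)$ exists $(\bP\times\fm)$-almost everywhere, and exactly one of the following holds.
\begin{enumerate}
\item $\Lambda>0$. The system is chaotic, and $\chi=\chi(\mu)\ge\Lambda$ almost everywhere.
\item $\Lambda=0$. Then $\chi=0$ almost everywhere.
\item $\Lambda<0$. Then $\chi\le0$ almost everywhere. For almost every $\omega$, the set $U_\omega$ of points at which $\chi(\omega,\cdot)$ exists and is negative is open and nonempty. Each of its points has a neighborhood whose images shrink exponentially.
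\end{enumerate}
If $\chi=0$ on a set of positive measure, then some ergodic stationary measure has exponent zero.
\end{thm}

In particular, suppose that no ergodic stationary measure has exponent zero. Then either the system is expanding on the average, or almost every orbit falls into a random sink. This is Ma\~n\'e's alternative, with stationary measures in place of periodic orbits.

Chaos can be recognized in several ways.

\begin{thm}\label{thm:equiv}
The following are equivalent.
\begin{enumerate}
\item[(a)] The system is chaotic.
\item[(b)] $\Lambda>0$.
\item[(c)] Every stationary measure has a positive exponent.
\item[(d)] Some absolutely continuous stationary measure has a positive exponent.
\item[(e)] $\limsup_nn^{-1}\log\cE_n<0$ almost surely.
\item[(f)] $\sum_n\bE\,\cE_n<\infty$.
\end{enumerate}
\end{thm}

Hence there is a gap in the possible rates: $\bE\,\cE_n$ either decays exponentially or is not summable.

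Next we let the noise vary. Regard $\eta$ as a probability measure on maps, give the maps the $C^1$ topology, and give the measures the corresponding weak topology. Put $\chi^+(\eta)=\chi(\mu)$ for chaotic systems and $\chi^+(\eta)=0$ for the others.

\begin{thm}\label{thm:cont}
On any set of laws with a common majorant, $\chi^+$ is continuous. In particular, the chaotic laws form an open subset, and the exponent tends to zero at its boundary.
\end{thm}

For a single map of class $C^{1+\alpha}$ with $\alpha<1$, Theorem~\ref{thm:main} is false~\cite{Young}. The probabilistic hypotheses are needed as well.

\begin{prop}\label{prop:sharp}
In each of the following classes there is a system of $C^\infty$ circle maps without critical points for which $\bar\chi>0$ almost everywhere and yet $\Lambda=0$.
\begin{enumerate}
\item Independent, identically distributed maps with $\ell_1$ bounded and $\bE\Delta_1^p<\infty$ for all $p\in(0,1)$.
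\item Stationary ergodic sequences of maps with $\Theta_1$ bounded.
\end{enumerate}
\end{prop}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Put $\ve=\chi_0/3$ and let $\Theta$ be a majorant. In this section we use the convention $D_0=1$. Unless stated otherwise, $x$ is uniformly distributed on $[0,1)$ and independent of $\omega$.

\subsection{Good times}
By dominated convergence we can fix $K\ge e$ with $\bE\log(1+\Theta e^\Theta/K)\le\ve$. Define
\[
d=\frac{\ve}{\log K},\qquad Z_n(x)=\sum_{k=0}^n\frac{D_k\,e^{\ve(n-k)}}{A_{k,n}(x)}\ge1 .
\]

\begin{lem}\label{lem:density}
With positive probability, the set $\{n:Z_n(x)<K\}$ has upper density at least $d$.
\end{lem}

\begin{proof}
Let $\Gamma_n=D_ne^{\ell_n}\le\Theta_ne^{\Theta_n}$. We have $A_0Z_0=1$ and
\[
A_nZ_n=e^\ve A_{n-1}Z_{n-1}+D_nA_n\le e^\ve A_{n-1}Z_{n-1}\Bigl(1+\frac{\Gamma_n}{Z_{n-1}}\Bigr).
\]
The last factor is at most $1+\Gamma_n/K$ if $Z_{n-1}\ge K$, and at most $K(1+\Gamma_n/K)$ in any case. Therefore
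\[
\log A_n\le\ve n+\sum_{k=1}^n\log(1+\Gamma_k/K)+\#\{k<n:Z_k<K\}\log K .
\]
By the law of large numbers, the middle term is almost surely at most $\ve n+o(n)$. The claim thus holds almost everywhere on $\{\bar\chi\ge3\ve\}$.
\end{proof}

To use independence at these times, we reveal $x$ gradually. Let $r=1/(3K)$. Any interval longer than $r$ can be cut into equal pieces with length in $(r/2,r]$, and we always use the smallest possible number of pieces. Cut $[0,1)$ in this way, and let $I_0$ be the piece containing $x$. Given $I_{n-1}$, put $I_n=I_{n-1}$ if $|F_{0,n}I_{n-1}|\le r$. Otherwise cut $F_{0,n}I_{n-1}$, and let $I_n$ be the preimage under $F_{0,n}$ of the piece containing $X_n$. Write $J_n=F_{0,n}I_n$.

Let $\cF_n$ be the $\sigma$-algebra generated by $\omega_1,\dots,\omega_n$ and $I_0,\dots,I_n$. Given $\cF_n$, the point $x$ is uniform on $I_n$, and $\sigma^n\omega$ is independent of $x$ with law $\bP$. We say that $n$ is \emph{good} if
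\[
\inf_{x'\in I_n}Z_n(x')<K .
\]
This event belongs to $\cF_n$. Time $0$ is good. By Lemma~\ref{lem:density}, the good times have upper density at least $d$ with positive probability.

\begin{lem}\label{lem:good}
Let $r_0=r/(2eK)$. If $n$ is good, then
\begin{enumerate}
\item $A_{k,n}\ge e^{\ve(n-k)}/(eK)$ on $I_n$ for $0\le k\le n$;
\item $r_0\le|J_n|\le1$;
\item given $\cF_n$, the density of $X_n$ on $J_n$ is at least $1/(e|J_n|)$.
\end{enumerate}
\end{lem}

\begin{proof}
The case $n=0$ is clear. Otherwise take $x'\in I_n$ with $Z_n(x')<K$. Then $W_n(x')/A_n(x')<K$ and $|J_n|\le1/(3K)$, so Lemma~\ref{lem:dist} applies to $I_n$. This gives (3). It also gives (1), because $e^{\ve(n-k)}/A_{k,n}(x')\le Z_n(x')$. If $k\le n$ is the last time at which a cut was made, then $|F_{0,k}I_n|>r/2$. Now (2) follows from (1).
\end{proof}

\subsection{Renewal argument}
For an integer $p\ge1$, define
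\[
\tau_p(\omega,z)=\inf\{j\ge p:A_j(z)\ge e^{\ve j}/(eK)\}\in\bN\cup\{\infty\}.
\]
For an interval $J$, let $P_J$ and $E_J$ denote probability and expectation when $z$ is uniform on $J$ and independent of $\omega$. Put $C_1=2e/d$.

\begin{lem}\label{lem:renewal}
For all integers $p',p'',L\ge1$, there is an interval $J$ with $r_0\le|J|\le1$ such that
\[
E_J\min(\tau_p,L)\le C_1p\qquad\text{for both }p=p'\text{ and }p=p''.
\]
\end{lem}

\begin{proof}
Suppose not. For each such $J$, let $p(J)$ be the first of $p',p''$ for which the inequality fails. This choice is measurable, since the expectation is continuous in the endpoints of $J$.

Define stopping times by $t_0=0$ and the following rule. If $t_i<\infty$, put $p_i=p(J_{t_i})$, let $t_{i+1}$ be the first good time not smaller than $t_i+p_i$, and put $u_i=\min(t_{i+1}-t_i,L)$. If $t_i=\infty$, put $t_{i+1}=\infty$ and $p_i=u_i=0$.

On $\{t_i<\infty\}$, Lemma~\ref{lem:good}(1) gives $t_{i+1}-t_i\ge\tau_{p_i}(\sigma^{t_i}\omega,X_{t_i})$. By Lemma~\ref{lem:good}(3), the conditional expectation of $u_i$ given $\cF_{t_i}$ is therefore at least $C_1p_i/e=2p_i/d$. The variable $u_i$ is bounded and $\cF_{t_{i+1}}$-measurable. By the strong law for bounded martingale differences, almost surely
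\[
t_k\ge\sum_{i<k}u_i\ge\frac2d\sum_{i<k}p_i-o(k).
\]
There are at most $p_i$ good times in $[t_i,t_{i+1})$. If some $t_i$ is infinite, there are thus finitely many good times. Otherwise, for $t_k\le n<t_{k+1}$ we have $k\le n$, and the number of good times up to $n$ is at most $\sum_{i\le k}p_i\le dn/2+o(n)$. So the good times almost surely have upper density at most $d/2$. This contradicts Lemma~\ref{lem:density}.
\end{proof}

We use the first value of $p$ to show that $J$ soon covers the circle. The second value then gives an estimate on the whole circle. Define the first expansion time
\[
\zeta(\omega,z)=\inf\{j\ge1:A_j(z)>e^{1+\ve j/2}\}.
\]

\begin{prop}\label{prop:zeta}
There is a uniform constant $B_1$ such that $\bE\int\zeta\,\rd\fm\le B_1$.
\end{prop}

\begin{proof}
Choose, in this order, uniform constants $p',q,H,p''$ with
\[
\frac{eK}{r_0}\sum_{j\ge p'}e^{-\ve j}\le\frac14,\qquad q=\lceil2C_1p'\rceil,\qquad H=e^{8q\,\bE\Theta},\qquad e^{\ve p''/2}>e^2KH .
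\]
Let $L\ge q$ be an integer, and take $J$ from Lemma~\ref{lem:renewal}. Markov's inequality gives $P_J(\tau_{p'}<q)\ge\frac12$.

Suppose that $\omega$ satisfies $|F_{0,q}J|<1$. Then $\int_JA_j\,\rd z=|F_{0,j}J|<1$ for all $j\le q$. The proportion of points $z\in J$ with $\tau_{p'}<q$ is then at most $(eK/r_0)\sum_{j\ge p'}e^{-\ve j}\le\frac14$. It follows that $\bP(|F_{0,q}J|\ge1)\ge\frac14$. By Markov's inequality again, the event
\[
G=\{|F_{0,q}J|\ge1\}\cap\{\ell_1+\dots+\ell_q\le\log H\}
\]
has probability at least $\frac18$. It depends only on $\omega_1,\dots,\omega_q$.

On $G$ we have $A_j\le H$ for $j\le q$. Moreover, for $z$ uniform on $J$, the point $z'=F_{0,q}(z)$ modulo one has density at least $1/H$ on all of $\bS$. For every $j<q+\zeta(\sigma^q\omega,z')$ we have $A_j(z)\le He^{1+\ve j/2}$, and this is less than $e^{\ve j}/(eK)$ when $j\ge p''$. Thus $\tau_{p''}(\omega,z)\ge\zeta(\sigma^q\omega,z')$ on $G$. By independence,
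\[
\frac1{8H}\,\bE\int\min(\zeta,L)\,\rd\fm\le E_J\min(\tau_{p''},L)\le C_1p''.
\]
The outer terms do not involve $J$. Let $L\to\infty$ and take $B_1=8HC_1p''$.
\end{proof}

\subsection{Expansion from every initial point}
Proposition~\ref{prop:zeta} concerns Lebesgue-typical points. We now transfer it to arbitrary ones. Let
\[
a_n=\sup_{y\in\bS}\bE\frac1{W_n(y)},\qquad n\ge1 .
\]

\begin{lem}\label{lem:an}
We have $\sum_{n\ge1}a_n\le B_2$, where $B_2=(1+3B_1)/(1-e^{-\ve/2})$.
\end{lem}

\begin{proof}
Suppose first that $A_j(y)\le e^{\ve j/2}$ for $1\le j\le n$. By Lemma~\ref{lem:dist}, we then have $\zeta>n$ on an interval of length $1/(3W_n(y))$ around $y$. This length is less than one, since $W_n\ge D_1A_1\ge1$. Hence
\begin{equation}\label{eq:trap}
\frac1{W_n(y)}\le3\,\fm\{\zeta(\omega,\cdot)>n\}.
\end{equation}
For general $y$, let $i\in\{0,\dots,n\}$ maximize $A_i(y)e^{-\ve i/2}$. Then $A_i(y)\ge e^{\ve i/2}$. If $i=n$, this gives $W_n(y)\ge e^{\ve n/2}$. If $i<n$, then
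\[
W_n(\omega,y)\ge A_i(y)\,W_{n-i}(\sigma^i\omega,F_{0,i}y),
\]
and~\eqref{eq:trap} applies to the last factor by the choice of $i$. In all cases,
\[
\frac1{W_n(y)}\le e^{-\ve n/2}+3\sum_{i=0}^{n-1}e^{-\ve i/2}\,\fm\{\zeta(\sigma^i\omega,\cdot)>n-i\}.
\]
Take expectations, sum over $n$, and use Proposition~\ref{prop:zeta}.
\end{proof}

The next step is where the first moment of the distortion is essential.

\begin{lem}\label{lem:drift}
Let $B_3=(1+B_2)\,\bE\Theta$. For every $y\in\bS$ and $n\ge1$,
\[
\bE\log A_n(y)\ge ne^{-B_3}-B_3 .
\]
\end{lem}

\begin{proof}
All quantities are evaluated along the orbit of $y$. Put $Y_n=A_n^{-1}\sum_{k=0}^nD_kA_k$. We first show that $\bE\log Y_n\le B_3$.

Fix $n$ and let $V_i=\sum_{k=i}^nD_kA_k$, so that $Y_n=D_nV_0/V_n$. For $i<n$ we have $V_{i+1}=A_iW_{n-i}(\sigma^i\omega,X_i)$, and hence
\[
\log\frac{V_i}{V_{i+1}}=\log\Bigl(1+\frac{D_i}{W_{n-i}(\sigma^i\omega,X_i)}\Bigr)\le\frac{D_i}{W_{n-i}(\sigma^i\omega,X_i)} .
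\]
The pair $(D_i,X_i)$ is independent of $\sigma^i\omega$. The expectation of the right side is therefore at most $a_{n-i}\,\bE\Theta$. Summing over $i$ gives $\bE\log Y_n\le\bE\log D_n+B_2\,\bE\Theta\le B_3$.

Next, $A_{k-1}Y_{k-1}=A_kY_k(1-D_k/Y_k)\le A_kY_ke^{-1/Y_k}$ and $A_0Y_0=1$. Thus
\[
\log A_n\ge\sum_{k=1}^n\frac1{Y_k}-\log Y_n .
\]
Jensen's inequality gives $\bE[1/Y_k]\ge e^{-B_3}$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:moment}
There are uniform constants $s\in(0,1]$ and $c,C>0$ such that $\bE A_n(y)^{-s}\le Ce^{-cn}$ for all $y$ and $n$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:drift}, there is a uniform $N$ with $\bE\log A_N(y)\ge1$ for all $y$. The function $g_s(u)=(e^{-su}-1+su)/s$ is nonnegative, decreasing for $u\le0$ and increasing for $u\ge0$. It decreases to zero as $s\downarrow0$. Let $\Theta^1,\dots,\Theta^N$ be independent copies of $\Theta$. By~\eqref{eq:onestep},
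\[
\bE g_s(\log A_N(y))\le\bE g_s\Bigl(\sum_{k=1}^N\Theta^k\Bigr)+\bE g_s\Bigl(-\sum_{k=1}^N\log\Theta^k\Bigr).
\]
For $s=1$ the right side is at most $N\,\bE\Theta+(\bE\Theta)^N$. By dominated convergence, it is at most $\frac12$ for some uniform $s$. For this $s$,
\[
\bE A_N(y)^{-s}=1-s\,\bE\log A_N(y)+s\,\bE g_s(\log A_N(y))\le1-\frac s2 .
\]
The Markov property and~\eqref{eq:onestep} now give $\bE A_n(y)^{-s}\le(\bE\Theta)^N(1-s/2)^{\lfloor n/N\rfloor}$.
\end{proof}

\subsection{Expansion at all points simultaneously}
It remains to move the supremum over $y$ inside the expectation. Put
\[
R_{k,n}=\sum_{j=k+1}^n\Delta_jM_{j,n}.
\]
Let $g=1/A_n$, so that $\max g=M_{0,n}$. Since $|(\log A_n)'|\le\sum_{j=1}^n\Delta_jA_j$, we have
\begin{equation}\label{eq:gprime}
|g'|\le\sum_{j=1}^n\frac{\Delta_j}{A_{j,n}}\le R_{0,n}.
\end{equation}
Also $\min g\le1$, because $\int A_n\,\rd\fm\ge1$. Consequently
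\[
M_{0,n}^{1+s}\le(\min g)^{1+s}+(1+s)\int g^s|g'|\,\rd\fm\le(1+2R_{0,n})\int g^s\,\rd\fm .
\]
Write $b_n=\bE M_{0,n}^s$, which is finite by~\eqref{eq:onestep}, and $\Sigma_n=b_0+\dots+b_n\ge1$. Raising the last display to the power $s/(1+s)$ and applying H\"older's inequality, we get
\[
b_n\le\bigl(\bE(1+2R_{0,n})^s\bigr)^{\frac1{1+s}}\Bigl(\bE\int g^s\,\rd\fm\Bigr)^{\frac s{1+s}} .
\]
As $s\le1$ and $\Delta_j$ is independent of $M_{j,n}$, we have $\bE(1+2R_{0,n})^s\le3\,\bE\Theta\cdot\Sigma_{n-1}$. Together with Lemma~\ref{lem:moment}, this gives
\[
b_n\le C'e^{-c'n}\,\Sigma_{n-1},\qquad n\ge1,
\]
with uniform $C',c'>0$. Hence $\Sigma_n\le\prod_{j\ge1}(1+C'e^{-c'j})<\infty$ for all $n$, and~\eqref{eq:main} follows. The bound on $\Lambda$ is Jensen's inequality. \qed

\section{Proof of Theorem~\ref{thm:stat}}\label{sec:stat}

We adapt the coupling of~\cite{SS} to the small moments provided by~\eqref{eq:main}. Instead of waiting for coupling times, we couple a variable fraction at each step and use a Lyapunov function, in the manner of~\cite{HM}. The uniform constants $C>0$ and $\theta<1$ may increase from line to line.

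\subsection{Coupling argument}
Let $\cH_L$ be the set of positive probability densities $\psi$ with $\Lip(\log\psi)\le L$. Such densities satisfy $\psi\ge e^{-L}$. We have
\[
\cL_{0,n}\psi=\sum_v(\psi\circ v)\,|v'|,
\]
where $v$ runs over the maps $y\mapsto F_{0,n}^{-1}(y+i)$ with $0\le i<|\deg(T_n\circ\dots\circ T_1)|$. By~\eqref{eq:gprime}, $\Lip(\log|v'|)\le R_{0,n}$. For $\psi\in\cH_L$ we thus have
\begin{equation}\label{eq:cone}
\Lip\log\bigl((\psi\circ v)\,|v'|\bigr)\le M_{0,n}L+R_{0,n},\qquad\text{and so}\quad\cL_{0,n}\psi\in\cH_{M_{0,n}L+R_{0,n}} .
\end{equation}

\begin{lem}\label{lem:coupling}
For all $L\ge0$ and $n\ge0$,
\[
\bE\sup_{\psi\in\cH_L}\|\cL_{0,n}(\psi-\one)\|_{L^1}\le C(1+L^s)\theta^n .
\]
\end{lem}

\begin{proof}
By~\eqref{eq:main}, there are uniform $N$ and $\beta\ge1$ with $\bE(2M_{0,N})^s\le\frac14$ and $\bE R_{0,N}^s\le\beta$. Let $\kappa(L)=\frac12e^{-L}$. If $\psi\in\cH_L$, then $\psi-\kappa(L)\ge\psi/2$, so $(\psi-\kappa(L))/(1-\kappa(L))\in\cH_{2L}$. Define
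\[
L_0=L,\qquad L_{j+1}=2M_{jN,(j+1)N}L_j+R_{jN,(j+1)N},\qquad\Pi_j=\prod_{i<j}(1-\kappa(L_i)).
\]
At each time $jN$ we remove the constant $\kappa(L_j)$ from both densities and normalize. By induction and~\eqref{eq:cone}, $\cL_{0,jN}(\psi-\one)$ equals $\Pi_j$ times the difference of two elements of $\cH_{L_j}$. Its norm is at most $2\Pi_j$.

Put $\kappa_0=\kappa((4\beta)^{1/s})$ and $V(L)=1+\kappa_0L^s/\beta$. Given $\omega_1,\dots,\omega_{jN}$, the conditional expectation of $(1-\kappa(L_j))V(L_{j+1})$ is at most
\[
(1-\kappa(L_j))\Bigl(1+\kappa_0+\frac{\kappa_0L_j^s}{4\beta}\Bigr).
\]
If $L_j^s\le4\beta$, this is at most $(1-\kappa_0^2)V(L_j)$. If $L_j^s\ge4\beta$, it is at most
\[
1+\frac{\kappa_0L_j^s}{2\beta}\le\frac{1+2\kappa_0}{1+4\kappa_0}\,V(L_j).
\]
Hence $\bE\Pi_j\le\bE[\Pi_jV(L_j)]\le\theta_0^jV(L)$ with a uniform $\theta_0<1$. Intermediate times are covered by the contraction of $L^1$.
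\end{proof}

Let $f$ have zero mean and $\var f\le1$. The average $f_t$ from Section~\ref{sec:prelim} satisfies $\|f-f_t\|_{L^1}\le t$ and $\one+f_t/2\in\cH_{1/t}$. Lemma~\ref{lem:coupling} gives $\bE\,\cE_n\le t+2C(1+t^{-s})\theta^n$. Taking $t=\theta^{n/2}$ and increasing the constants, we get $\bE\,\cE_n\le C\theta^n$. Item (1) follows, with $C(\omega)=\sum_n\theta^{-n/2}\cE_n$ and with $\theta^{1/2}$ in place of $\theta$.

\subsection{The stationary measure}
Extend $\omega$ to a two-sided i.i.d.\ sequence. By~\eqref{eq:main}, $\bE R_{-\infty,0}^s\le C$. For $k'>k$,
\[
\cL_{-k',0}\one-\cL_{-k,0}\one=\cL_{-k,0}(\cL_{-k',-k}\one-\one).
\]
Here $\cL_{-k',-k}\one$ lies in $\cH_{R_{-\infty,-k}}$, and $R_{-\infty,-k}$ is independent of $\cL_{-k,0}$. By Lemma~\ref{lem:coupling}, the expected $L^1$ norm of the difference is at most $C\theta^k$. Thus $\cL_{-k,0}\one$ converges almost surely in $L^1$ to a density $\rho_0$, which belongs to $\cH_{R_{-\infty,0}}$ by the Arzel\`a--Ascoli theorem. The densities $\rho_n=\rho_0\circ\sigma^n$ satisfy $\cL_{0,n}\rho_0=\rho_n$.

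Let $\phi=\bE\rho_0$. Then $\phi\ge\bE e^{-R_{-\infty,0}}>0$ and $\|\cP^n\one-\phi\|_{L^1}\le C\theta^n$. Also $\cP\phi=\phi$, because $\rho_0$ is independent of $\omega_1$. Applying~\eqref{eq:holder} to real and imaginary parts, we find for every $h\in C^\alpha$ that
\begin{equation}\label{eq:annealed}
\Bigl\|\cP^nh-\phi\int h\,\rd\fm\Bigr\|_{L^1}\le C\bigl(\|h\|_{L^1}+|h|_\alpha\bigr)\theta^{\alpha n}.
\end{equation}
By approximation, $\cP^n\psi\to\phi$ for every probability density $\psi$. So $\mu$ is the only absolutely continuous stationary probability measure. In particular, it is ergodic.

\subsection{Correlations}

\begin{lem}\label{lem:multi}
Let $\Psi=g_0(X_0)\cdots g_m(X_m)$, where the $g_j$ are complex-valued with $|g_j|\le1$ and $|g_j|_\alpha\le H$. Let $G$ be a function of $(X_j)_{j\ge m+n}$ with $|G|\le1$. Then
\[
|E^\mu[\Psi G]-E^\mu[\Psi]E^\mu[G]|\le C_{\alpha,H}\,\theta^{\alpha n},
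\]
where the constant does not depend on $m$.
\end{lem}

\begin{proof}
By the Markov property we may assume that $G=g(X_{m+n})$ with $|g|\le1$. Let $h=\cL_{0,m}(\Psi\rho_0)$. This random function is independent of $\cL_{m,m+n}$ and has $\|h\|_{L^1}\le1$. The difference to be estimated equals
\begin{equation}\label{eq:cov}
\bE\int g\cdot\Bigl(\cP^nh-\phi\int h\,\rd\fm\Bigr)\rd\fm .
\end{equation}
Write $h=\sum_vw_v\cdot\Psi\circ v$ with $w_v=(\rho_0\circ v)|v'|$, and put $Q=M_{0,m}R_{-\infty,0}+R_{0,m}$. By~\eqref{eq:cone}, $|w_v'|\le Qw_v$. The density $\rho_m=\sum_vw_v$ thus has variation at most $Q$ and is bounded by $1+Q$. Moreover $|\Psi\circ v|_\alpha\le H\sum_{j=0}^mM_{j,m}^\alpha$. Therefore
\[
|h|_\alpha\le(1+Q)\Bigl(Q+H\sum_{j=0}^mM_{j,m}^\alpha\Bigr).
\]
By~\eqref{eq:main}, both factors have moments of order $s$ that are bounded in $m$. So $\bE|h|_\alpha^{s/2}$ is bounded in $m$. By~\eqref{eq:annealed}, the modulus of~\eqref{eq:cov} is at most
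\[
\bE\min\{2,\,C(1+|h|_\alpha)\theta^{\alpha n}\}\le C_{\alpha,H}\,\theta^{\alpha ns/2}.
\]
It remains to rename $\theta^{s/2}$.
\end{proof}

The case $m=0$ completes item (2). For item (3) we use, as in~\cite{SS}, the following special case of the main theorem of~\cite{Gouezel}. Let $(\mathbf A_j)_{j\ge0}$ be a bounded, centered, stationary process in $\bR^d$. Suppose there are $C,c>0$ such that the variables
\[
\Psi=\exp\Bigl(i\sum_{j=0}^m\mathbf t_j\cdot\mathbf A_j\Bigr),\qquad G=\exp\Bigl(i\sum_{j=m+n}^{m'}\mathbf t_j\cdot\mathbf A_j\Bigr)
\]
satisfy $|E[\Psi G]-E[\Psi]E[G]|\le Ce^{-cn}$ for all $m\ge0$, $n\ge1$, $m'\ge m+n$ and $|\mathbf t_j|\le1$. Then $(\mathbf A_j)$ satisfies the almost sure invariance principle with every error exponent $\gamma>\frac14$.

For $\mathbf A_j=\mathbf f(X_j)$, the hypothesis is Lemma~\ref{lem:multi} with $g_j=e^{i\mathbf t_j\cdot\mathbf f}$. \qed

\section{Proof of Theorem~\ref{thm:tri}}\label{sec:tri}

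We recall from~\cite{Kifer} that stationary measures decompose into ergodic ones, and that $\bP\times\nu$ is ergodic for the skew product $\Phi(\omega,x)=(\sigma\omega,T_1x)$ when $\nu$ is ergodic. In that case $\chi=\chi(\nu)$ holds $(\bP\times\nu)$-almost everywhere.

If $\Lambda>0$, the system is chaotic by~\eqref{eq:Lambda}. Item (1) follows from Theorem~\ref{thm:stat}, since $\mu$ is ergodic and equivalent to $\fm$. From now on let $\Lambda\le0$. Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:nonpos}
\bar\chi\le0\quad(\bP\times\fm)\text{-almost everywhere.}
\end{equation}
Together with~\eqref{eq:Lambda}, this proves item (2).

\subsection{Existence of the exponent}
Let $\nu_n$ be the empirical measure of $X_0,\dots,X_{n-1}$ on $\bS$. The next lemma is a version of Breiman's law of large numbers~\cite{Breiman}. It holds for any value of $\Lambda$.

\begin{lem}\label{lem:breiman}
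For each $x$, almost surely every accumulation point of $(\nu_n)$ is stationary, and $n^{-1}\log A_n(x)-\int\varphi\,\rd\nu_n\to0$.
\end{lem}

\begin{proof}
For the first claim, apply the strong law for bounded martingale differences to $f(X_k)-\bE[f(X_k)\mid\omega_1,\dots,\omega_{k-1}]$, with $f$ in a countable dense subset of $C(\bS)$. For the second, apply it in the same way to $1_{\{\Theta_k\le t\}}\log|T_k'(X_{k-1})|$. By~\eqref{eq:onestep}, the asymptotic error caused by the truncation is at most $2\,\bE[\Theta_11_{\{\Theta_1>t\}}]$. This tends to zero as $t\to\infty$.
\end{proof}

Almost surely $D_n=o(n)$. For such $\omega$, if $\bar\chi(\omega,x)<0$, then $\sup_nW_n(x)<\infty$. By Lemma~\ref{lem:dist}, all points $x'$ in some neighborhood of $x$ then satisfy $e^{-1}\le A_n(x')/A_n(x)\le e$ for all $n$. So $U_\omega$ and $\{\bar\chi(\omega,\cdot)<0\}$ are open, and their points have neighborhoods that shrink exponentially.

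We now use an argument familiar from random circle homeomorphisms; compare~\cite{Malicet}. The function $u(x)=\bP(x\in U_\omega)$ is lower semicontinuous by Fatou's lemma. We have $x\in U_\omega$ if and only if $X_n\in U_{\sigma^n\omega}$. By L\'evy's zero--one law, $u(X_n)\to0$ almost surely on $\{x\notin U_\omega\}$.

On this event, every accumulation point $\nu$ of $(\nu_n)$ satisfies $\int u\,\rd\nu=0$. An ergodic stationary measure with negative exponent gives $u$ the integral one. Hence almost every ergodic component of $\nu$ has a nonnegative exponent. Lemma~\ref{lem:breiman} then gives $\liminf_nn^{-1}\log A_n\ge0$.

By~\eqref{eq:nonpos}, it follows that $\chi=0$ for almost every $(\omega,x)$ with $x\notin U_\omega$. Thus $\chi$ exists almost everywhere. If such pairs have positive measure, we obtain a measure $\nu$ as above with $\chi(\nu)=0$. Almost all of its ergodic components have exponent zero. This proves the last statement of the theorem.

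\subsection{Existence of sinks}
Let $\beta=-\Lambda>0$. Let $S_m$ be the event that some $z$ satisfies $A_j(z)\le e^{-\beta j/2}$ for all $j\le m$. These events decrease. By compactness, on $S_\infty=\bigcap_mS_m$ some $z$ satisfies the inequality for all $j$.

Fix $x$ and $n$. Put $G_k=\log A_k(x)+\beta k/2$ and $G_k^*=\max_{k\le j\le n}G_j$. If $G_k^*>G_{k+1}^*$, then $G_k^*=G_k$. In that case $\sigma^k\omega\in S_{n-k}$, and $G_k^*-G_{k+1}^*\le G_k-G_{k+1}\le\log D_{k+1}$. Consequently
\[
-G_n\le G_0^*-G_n^*\le\sum_{k=0}^{n-1}1_{S_{n-k}}(\sigma^k\omega)\log D_{k+1}.
\]
Take the supremum over $x$, and then expectations. Since $\bE\log M_{0,n}\ge\beta n$ by~\eqref{eq:Lambda},
\[
\frac{\beta n}2\le\sum_{m=1}^n\bE[1_{S_m}\log D_1].
\]
It follows that $\bP(S_\infty)>0$. By ergodicity, almost surely $\sigma^k\omega\in S_\infty$ for some $k$. The open set $\{\bar\chi(\omega,\cdot)<0\}$ is then nonempty. As $\chi$ exists almost everywhere, $U_\omega$ is nonempty for almost every $\omega$. This proves item (3). \qed

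\section{Proof of Theorem~\ref{thm:equiv}}\label{sec:equiv}

Theorem~\ref{thm:main} and~\eqref{eq:Lambda} show that (a) and (b) are equivalent. Every stationary $\nu$ has $\chi(\nu)\ge\Lambda$, so they imply (c). By Theorem~\ref{thm:stat} they also imply (d), (e) and (f). Birkhoff's theorem shows that (d) implies (a), and Lemma~\ref{lem:breiman} shows that (c) implies (a). Two implications remain.

\medskip
\noindent{\it (e) implies (b).} Let $l_{k,n}\le1$ be the greatest length of an interval $I$ with $|F_{k,n}I|=1$. For such an interval with $k=0$, let $f$ equal $1$ and $-1$ on its two halves and $0$ elsewhere on the circle. Then $\var f\le4$ and $\|\cL_{0,n}f\|_{L^1}=|I|$. Hence $l_{0,n}\le4\cE_n$.

Every point lies in an interval with $|F_{0,n}I|=1$. The mean value theorem and~\eqref{eq:dist} give
\[
\log M_{0,n}\le\log(4\cE_n)+\sum_{k=1}^n\Delta_k\,l_{k,n}.
\]
The last sum has expectation $\bE\Delta_1\sum_{j<n}\bE l_{0,j}$, which is $o(n)$ by (e) and bounded convergence. Along a subsequence the sum is therefore almost surely $o(n)$. Thus $-\Lambda\le\limsup_nn^{-1}\log\cE_n<0$.

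\medskip
\noindent{\it (f) implies (a).} We use two-sided sequences. Since $\var(\cL_1\one)\le\Delta_1$, independence gives
\[
\bE\|\cL_{-k-1,0}\one-\cL_{-k,0}\one\|_{L^1}\le\bE\Delta_1\cdot\bE\,\cE_k .
\]
So $\cL_{-k,0}\one$ converges almost surely in $L^1$ to a density $\rho_0$, and $\rho_n=\rho_0\circ\sigma^n$ satisfies $\cL_{0,n}\rho_0=\rho_n$. The measure $\rd\hat\mu=\rho_0\,\rd\fm\,\rd\bP$ is invariant under $\Phi$. Because $\cL_1\rho_0=\rho_1$,
\[
\cJ(\omega,x)=\frac{|T_1'(x)|\,\rho_1(T_1x)}{\rho_0(x)}\ge1\qquad\hat\mu\text{-almost everywhere.}
\]

Suppose that $\cJ=1$ almost everywhere. Then almost every point has at most one $T_1$-preimage in $\{\rho_0>0\}$. If $f$ vanishes outside this set, then $\|\cL_1f\|_{L^1}=\|f\|_{L^1}$, and $\cL_1f$ vanishes outside $\{\rho_1>0\}$. By induction, $\|\cL_{0,n}f\|_{L^1}=\|f\|_{L^1}$ for all $n$. But $\cE_n\to0$ almost surely, so by approximation $\cL_{0,n}f\to0$ for every $f\in L^1$ of zero mean. This is a contradiction.

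Hence $\int\log\cJ\,\rd\hat\mu\in(0,\infty]$. We have
\[
A_n(x)=\frac{\rho_0(x)}{\rho_n(X_n)}\prod_{k=0}^{n-1}\cJ\circ\Phi^k .
\]
By Birkhoff's theorem, the product grows at least exponentially on a set of positive $\hat\mu$-measure. By Poincar\'e recurrence, $\rho_n(X_n)$ is almost surely bounded along a subsequence. Thus $\hat\mu\{\bar\chi>0\}>0$, and (a) follows because $\hat\mu\ll\bP\times\fm$. \qed

\section{Proof of Theorem~\ref{thm:cont}}\label{sec:cont}

For each $n$, consider
\[
m_n(\eta)=\bE\log M_{0,n},\qquad\chi_n(\eta)=\bE\int\log|T_{n+1}'(X_n)|\,\rd\fm=\int\varphi\,\cP^n\one\,\rd\fm .
\]
These are expectations of $C^1$-continuous functions of finitely many maps. By~\eqref{eq:onestep} and the common majorant, the functions are uniformly integrable. So $m_n$ and $\chi_n$ are continuous in $\eta$. Let $\eta_j\to\eta$.

Suppose that $\eta$ is chaotic. Then $m_N(\eta)<0$ for some $N$. By~\eqref{eq:Lambda}, the laws $\eta$ and $\eta_j$, for large $j$, satisfy~\eqref{eq:chaos} with a common $\chi_0$. Since $|\varphi|\le\bE\Theta$, the bound~\eqref{eq:annealed} gives $|\chi_n-\chi^+|\le C\theta^n$ at all these laws, with the same constants. Hence $\chi^+(\eta_j)\to\chi^+(\eta)$.

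Suppose that $\eta$ is not chaotic, but $\chi^+(\eta_j)\ge\chi_0>0$ along a subsequence. The constants in Theorem~\ref{thm:main} are uniform, so there is one $N$ with $m_N(\eta_j)\le-1$ along this subsequence. Then $m_N(\eta)\le-1$, and $\eta$ is chaotic, a contradiction. Hence $\chi^+(\eta_j)\to0$. \qed

\section{Proof of Proposition~\ref{prop:sharp}}\label{sec:sharp}

Represent $\bS$ as $[-\frac12,\frac12]$. Choose a smooth odd circle diffeomorphism $g$ that is the identity for $|x|\ge\frac18$ and has $g'\ge g'(0)=\frac12$. Choose a smooth circle diffeomorphism $h$ with $h(x)=2x$ for $|x|\le\frac18$. For $k\ge0$, the map $g_k=h^{-k}\circ g\circ h^k$ equals $2^{-k}g(2^kx)$ for $|x|\le2^{-k-3}$ and is the identity elsewhere.

Let $b:\bS\to[0,1]$ be smooth, with $b=0$ for $|x|\le\frac14$ and $b=1$ for $|x|\ge\frac38$. Fix $\xi_0\in(0,\frac18)$ with $\xi_0\|b'\|_\infty\le\frac12$, and put $f_\xi(x)=2x+\xi b(x)$. Our random map is
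\[
T=f_\xi\circ g_k .
\]
Here $\xi$ is uniform on $[-\xi_0,\xi_0]$, and $k$ is independent of $\xi$ with
\[
q_j=\bP(k\ge j)=\min\{1,(j+1)^22^{-j}\}.
\]
The derivative $T'$ is uniformly bounded, $T'\ge1$ everywhere, and $T'\ge\frac32$ on $O=\{|x|>\frac18\}$. The distortion is $O(2^k)$, so it has all moments of order less than one. Since $T(0)=0$ and $T'(0)=1$, we have $\inf A_n=1$ for all $n$. Thus $\Lambda=0$.

Say that $x$ has level $j\ge1$ if $2^{-j-3}<|x|\le2^{-j-2}$. For such $x$ we have $|Tx|\ge|x|$, and $Tx=2x$ whenever $k\ge j$. The expected time needed to reach $O$ from $x$ is therefore at most $V(x)=\sum_{i=1}^jq_i^{-1}$. Setting $V=0$ on $O$, we have
\[
\int V\,\rd\fm=\sum_{i\ge1}2^{-i-1}q_i^{-1}<\infty .
\]
If $\frac18<|x|\le\frac38$, then $Tx\in O$. If $|x|\ge\frac38$, then $Tx$ has density at most $1/(2\xi_0)$. So the expected return time to $O$ is bounded uniformly over $O$. For any initial point $x\ne0$, the time $n_i$ of the $i$th visit to $O$ thus satisfies $\bE n_i\le C_xi$. By Fatou's lemma, $\liminf_in_i/i<\infty$ almost surely. Since $A_{n_i+1}\ge(3/2)^i$, we get $\bar\chi>0$ almost surely. This proves (1).

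For (2), write each $T$ as the block of $2k+2$ maps
\[
\underbrace{h,\dots,h}_{k},\ g,\ \underbrace{h^{-1},\dots,h^{-1}}_{k},\ f_\xi ,
\]
applied from left to right. These maps have uniformly bounded derivative and distortion. The block length has finite mean. The tower over the i.i.d.\ sequence of blocks, with the block length as height, therefore defines a stationary ergodic sequence of maps. Its initial incomplete block is a local diffeomorphism, so preimages of null sets under it are null. After that block, the system observed at the ends of blocks is the system of (1), and these observation times grow linearly. Hence again $\bar\chi>0$ almost everywhere and $\Lambda=0$. \qed

\end{document}
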